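\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{addendum}[definition]{Addendum}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
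\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}

\title[Idoneal genera and lattices of large minimum]{Idoneal genera and lattices of large minimum\\ over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brandhorst, Sonel and Veniani proved that only finitely many genera of positive definite $\ZZ$-lattices consist entirely of lattices of minimum~$1$. We determine, up to an absolute constant, the largest minimum occurring in any genus of rank at least~$3$ over any totally real number field. As a consequence, in these ranks their finiteness theorem holds over a family of fields, with every positive integer in place of~$1$, if and only if the root discriminants in the family tend to infinity.
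\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real number field of degree $r$, with ring of integers $\cO$, discriminant $D$ and \emph{root discriminant} $\rd(F)=D^{1/r}$. By a \emph{lattice} of rank $n$ we mean a finitely generated $\cO$-module $L$ which spans an $n$-dimensional $F$-space $V$, together with a totally positive definite symmetric bilinear form $b$ such that $b(L,L)\subseteq\cO$. We write $Q(x)=b(x,x)$ and $L^\vee=\{y\in V: b(y,L)\subseteq\cO\}$. The \emph{genus} of $L$ is the finite set of isometry classes of lattices that are isometric to $L$ at every prime.

The $\ZZ$-lattice $(L,\Tr b)$ has rank $nr$ and determinant $D^n[L^\vee:L]$. Accordingly, we attach to a genus $g$ the numbers
\[
\delta(g)=\rd(F)\,[L^\vee:L]^{1/(nr)}\quad(L\in g),\qquad
\mu(g)=\max_{L\in g}\ \min_{0\ne x\in L}\frac{\Tr Q(x)}{r}.
\]
For $F=\QQ$ these are the $n$-th root of the determinant and the largest minimum of a lattice in $g$.

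\begin{definition}
Let $m$ be a positive integer. A genus $g$ is \emph{$m$-idoneal} if all its lattices represent $m$. It is \emph{weakly $m$-idoneal} if $\mu(g)\le m$.
\end{definition}

\begin{remark}
The first property implies the second. They coincide for $m=1$, because $1$ is the only totally positive integer of $F$ with trace at most $r$. For $m=1$ and $F=\QQ$ they describe the \emph{idoneal genera} of Brandhorst, Sonel and Veniani~\cite{BSV}, which in rank $2$ correspond to Euler's idoneal numbers.
\end{remark}

In response to a problem of Kani \cite{Kani}, it is shown in \cite{BSV} that the number of idoneal genera is finite, and those of rank at least $3$ are listed. A proof that the known list is also complete in rank $2$ has recently been announced \cite{OpenAI}. Thus $\mu(g)>1$ for all but finitely many genera over $\QQ$. Our main theorem gives the true order of magnitude of $\mu(g)$, uniformly in the genus, the rank and the field.

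\begin{theorem}[see \S\ref{sec:proof}]\label{thm:main}
There is an absolute, effectively computable constant $c>0$ such that every genus $g$ of rank $n\ge3$ over every totally real field satisfies
\[
c\,n\,\delta(g)\le\mu(g)\le n\,\delta(g).
\]
\end{theorem}

The upper bound is Minkowski's, so the content of the theorem is the lower bound. From a fixed rank onwards we obtain the constant of the Minkowski--Hlawka theorem.

\begin{addendum}[see \S\ref{sec:five}]\label{add:56}
If $n\ge56$, then $\mu(g)>n\,\delta(g)/(2\pi e)$.
\end{addendum}

A larger constant, even along one sequence of genera with $nr\to\infty$, would give sphere packings exponentially denser than the Minkowski--Hlawka bound.

The idea of finding a lattice of large minimum by averaging over a genus is due to Conway and Thompson, who treated unimodular $\ZZ$-lattices \cite[Chapter~II, \S9]{MH}. The closest earlier work is that of van Woerden \cite{vW}, who extended their argument to genera over $\ZZ$ satisfying certain local conditions. When both $F$ and $n\ge3$ are fixed, lower bounds of the order $\delta(g)$ are accessible through the theorems of Einsiedler, Margulis, Mohammadi and Venkatesh on equidistribution and non-escape of mass \cite[\S\S1, 3]{EMMV}; the constants then depend on $F$ and $n$. For Haar-random $\cO$-lattices, with no genus prescribed, Gargava, Serban and Viazovska \cite{GSV} control short vectors in fields of growing degree by means of sums over heights. Similar sums occur below.

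Theorem~\ref{thm:main} is the main step in deciding how far the finiteness theorem of \cite{BSV} extends.

\begin{theorem}[see \S\ref{sec:finite}]\label{thm:finite}
For a set $\mathcal F$ of totally real number fields in $\RR$, the following are equivalent.
\begin{enumerate}[(i)]
\item For each $m$, the fields in $\mathcal F$ carry altogether only finitely many $m$-idoneal genera of rank at least $3$.
\item The same holds for weakly $m$-idoneal genera.
\item For each $R$, only finitely many $F\in\mathcal F$ have $\rd(F)\le R$.
\end{enumerate}
\end{theorem}

Condition (iii) holds for fields of bounded degree. It also holds for abelian fields and, more generally, for solvable Galois fields of bounded derived length \cite{Leshin}. It fails for the set of all totally real fields, because there are infinite totally real class field towers \cite{Martinet}. Its necessity comes from the next result.

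\begin{theorem}[see \S\ref{sec:towers}]\label{thm:towers}
For each $R\ge1$ there is a number $m_0(R)$ such that the genus of $(\mathbf E_8\oplus[1])\otimes\cO$ is $m$-idoneal whenever $\rd(F)\le R$ and $m\ge m_0(R)$.
\end{theorem}

In particular, for every sufficiently large $m$ there are infinitely many $m$-idoneal genera of rank $9$ over totally real fields.

\begin{remark}
The lattice $\cO$ with $Q(x)=x^2$ shows that Theorem~\ref{thm:main} is false in rank~$1$. We do not know whether it holds in rank $2$. Over a fixed field, finiteness does hold in all ranks (Corollary~\ref{cor:fixed}), and the case $F=\QQ$, $m=1$ is the theorem of \cite{BSV}. We have not computed $c$, nor the least $m$ for which finiteness in rank at least $3$ fails over the set of all totally real fields.
\end{remark}

\subsection{Contents of the paper}
Siegel's formula and Poisson summation bound the average number of short vectors in a genus by a sum over $\rho\in F$. Roughly speaking, $\rho$ is weighted by its height to the power $-n/2$. As there can be about $H^2$ elements of height at most $H$, this sum converges only for $n\ge5$.

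Section~\ref{sec:heights} shows that the exponent $2$ drops to $1+\varepsilon$ as long as $H\le\sqrt D$. Section~\ref{sec:minimum} proves Theorem~\ref{thm:main}. In ranks $3$ and $4$ we first majorize the singular series by a short sum, to which the improved count applies. Section~\ref{sec:idoneal} contains the proofs of Theorems~\ref{thm:towers} and~\ref{thm:finite}.

\section{Elements of small height}\label{sec:heights}

The goal of this section is Proposition~\ref{prop:height}. We fix notation in \S\ref{sec:notation}, prove the proposition in \S\ref{sec:doubling}, and put it in the form needed later in \S\ref{sec:twist}.

\subsection{Notation and elementary bounds}\label{sec:notation}
The letter $v$ runs over the real embeddings of $F$, and we regard $\rho\in F$ as the point $(\rho_v)\in\RR^r$. The different is $\fD$. The letter $\fp$ denotes a prime ideal, and $q=\N\fp$. The number of divisors of an integral ideal $\fa$ is $\tau(\fa)$.

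If a nonzero fractional ideal is written as $\fa=\fn\fc^{-1}$ with $\fn,\fc$ integral and coprime, we call $\fn$ its \emph{numerator} and $\fc$ its \emph{denominator}, and we put $\num\fa=\N\fn$ and $\den\fa=\N\fc$. The same terms are used for elements. The denominator of $0$ is $\cO$.

We write
\[
A\lesssim B\quad\text{if}\quad A\le C^rB,
\]
where $C$ is absolute, except that it may depend on $\varepsilon\in(0,1]$ when this parameter is present. All constants are effective.

Given $\delta>0$, we partition $F^\times$ into \emph{cells}. A cell is specified by prescribing, for each $v$, the sign of $\rho_v$ and the integer $k$ with $2^k\le\delta|\rho_v|<2^{k+1}$.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}[(a)]
\item For $s>1$ we have $\zeta_F(s)\le\zeta(s)^r$. In particular, there are at most $\zeta(1+\varepsilon)^rH^{1+\varepsilon}$ integral ideals of norm at most $H$.
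\item For every integral ideal $\fa$ we have $\tau(\fa)\lesssim(\N\fa)^\varepsilon$.
\item A coset of a fractional ideal $\fa$ has at most $(1+B(\N\fa)^{-1/r})^r$ points in a translate of $[0,B]^r$.
\item Distinct elements of a cell generate distinct ideals.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), compare Euler factors. For (b), the quotient $(k+1)/q^{k\varepsilon}$ is bounded in terms of $\varepsilon$, and it is at most $1$ unless $q<2^{1/\varepsilon}$. There are at most $2^{1/\varepsilon}r$ such primes. For (c), a cube of side less than $(\N\fa)^{1/r}$ contains at most one point of the coset. For (d), a unit $u$ with $\frac12<u_v<2$ for all $v$ satisfies $|\N(u-1)|<1$, so $u=1$.
\end{proof}

\subsection{A doubling argument}\label{sec:doubling}
For $H\ge1$ put
\[
\cM(H)=\{\rho\in F:\ \den\rho\le H,\ |\rho_v|\le2\text{ for all }v\}.
\]
For a fixed field, $|\cM(H)|$ grows like $H^2$ (cf.\ Schanuel \cite{Schanuel}). Upper bounds with this exponent that are uniform in the field were given by Loher and Masser \cite{LM}. We need a smaller exponent in a restricted range.

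\begin{proposition}\label{prop:height}
If $1\le H\le\sqrt D$, then $|\cM(H)|\lesssim H^{1+\varepsilon}$.
\end{proposition}

We first treat $H$ comparable to a power of $D$. Here Poisson summation plays the role of the Riemann--Roch theorem, as in \cite{GS}.

\begin{lemma}\label{lem:top}
If $1\le H\le\sqrt D$, then $|\cM(H)|\lesssim D^\varepsilon H$.
\end{lemma}
\begin{proof}
The lattice $\fc^{-1}\subset\RR^r$ has covolume $\sqrt D/\N\fc$ and dual $\fc\fD^{-1}$. Hence
\begin{align*}
|\cM(H)|&\lesssim\sum_{\N\fc\le H}\ \sum_{\rho\in\fc^{-1}}e^{-\pi|\rho|^2}
=\sum_{\N\fc\le H}\frac{\N\fc}{\sqrt D}\sum_{\beta\in\fc\fD^{-1}}e^{-\pi|\beta|^2}\\
&\lesssim\frac H{\sqrt D}\Big(H^{1+\varepsilon}+\sum_{0\ne\beta\in\fD^{-1}}\tau(\beta\fD)e^{-\pi|\beta|^2}\Big).
\end{align*}
We have $\tau(\beta\fD)\lesssim D^\varepsilon|\N\beta|^\varepsilon\lesssim D^\varepsilon e^{\pi|\beta|^2/2}$. A second Poisson summation, followed by Lemma~\ref{lem:basic}(c) for unit cubes, gives
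\[
\sum_{\beta\in\fD^{-1}}e^{-\pi|\beta|^2/2}=2^{r/2}\sqrt D\sum_{a\in\cO}e^{-2\pi|a|^2}\lesssim\sqrt D.
\]
The lemma follows.
\end{proof}

Next we show that an excess of elements at one height forces an excess at about its square. Put $\varphi(x)=r^{-1}\log|\cM(e^{rx})|$. This is a nonnegative, nondecreasing function of $x\ge0$.

\begin{lemma}\label{lem:doubling}
There is an absolute constant $C_1>0$ such that
\[
\varphi(2x+C_1\sqrt x)\ge2\varphi(x)-C_1\sqrt x\qquad(x\ge1).
\]
\end{lemma}
\begin{proof}
Let $T=\lceil e^{\sqrt x}\rceil$ and $J=\{3,4,\dots,T+2\}$, so that $\sqrt x\le\log T\le2\sqrt x$. Fix $\rho\in\cM(e^{rx})$. For $j\in J$, let $\fn(j)$ be the numerator of $\rho+j$. The conjugates of $\rho+j$ lie in $[1,T+4]$, so
\begin{equation}\label{eq:normn}
\N\fn(j)\le e^{r(x+3\sqrt x)}\le e^{4rx}.
\end{equation}
We use Erd\H os's device of setting aside one term for each prime. Choose $j_\fp\in J$ at which $\ord_\fp\fn(j)$ attains its maximum $m_\fp$. For $j\ne j_\fp$ we have $\ord_\fp\fn(j)\le\ord_\fp(j-j_\fp)$, and the product of these differences divides $T!$. Therefore
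\begin{equation}\label{eq:erdos}
\sum_\fp\sum_{j\ne j_\fp}\ord_\fp\fn(j)\,\log q\le r\log T!\le2rT\sqrt x.
\end{equation}

We draw two conclusions. The first is
\begin{equation}\label{eq:meantau}
\sum_{j\in J}\log\tau(\fn(j))\le10\,rT\sqrt x.
\end{equation}
Indeed, the primes with $q>T$ contribute at most $4rTx/\log T\le4rT\sqrt x$, by \eqref{eq:normn}. There are at most $rT$ other primes. Their terms with $j\ne j_\fp$ contribute at most $3rT\sqrt x$, by \eqref{eq:erdos}. Finally, \eqref{eq:normn} gives $\sum_\fp m_\fp\le6rTx$, so the remaining terms contribute at most
\[
\sum_{q\le T}\log(1+m_\fp)\le\sum_{q\le T}\sqrt{m_\fp}\le(rT\cdot6rTx)^{1/2}\le3rT\sqrt x.
\]
The second conclusion is that, for every integral ideal $\fa$ of norm at most $e^{4rx}$,
\begin{equation}\label{eq:meangcd}
\sum_{j\in J}\log\N(\fa+\fn(j))\le\log\N\fa+2rT\sqrt x\le6\,rT\sqrt x.
\end{equation}
Here the term $\log\N\fa$ accounts for the indices $j_\fp$.

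Put $E=e^{16r\sqrt x}$, and let $\rho_1,\rho_2\in\cM(e^{rx})$. By \eqref{eq:meantau} and \eqref{eq:meangcd}, we can choose first $j_1$ and then $j_2$ in $J$ so that the numerators $\fn_i$ of $\rho_i+j_i$ satisfy
\[
\tau(\fn_1)\le E,\qquad\tau(\fn_2)\le E,\qquad\N(\fn_1+\fn_2)\le E.
\]
The element $\xi_i=1/(\rho_i+j_i)$ lies in $[0,1]^r$ and has denominator $\fn_i$. We thus obtain a map
\[
\cM(e^{rx})^2\longrightarrow\cM\big(e^{r(2x+6\sqrt x)}\big),\qquad(\rho_1,\rho_2)\longmapsto\xi=\xi_1+\xi_2.
\]

Consider the fibre over an element $\xi$ with denominator $\fc$. There are at most $\zeta(2)^rE^2$ possibilities for $\fg=\fn_1+\fn_2$. Comparing valuations shows that $\fn_i\mid\fc\fg$ and $\fc\fg\mid\fn_1\fn_2$. So for each $\fg$ that occurs we have $\tau(\fc\fg)\le E^2$, and there are at most $E^4$ possibilities for $(\fn_1,\fn_2)$. Once these ideals are fixed, two possible values of $\xi_1$ differ by an element of $\fn_1^{-1}\cap\fn_2^{-1}=\fg^{-1}$. By Lemma~\ref{lem:basic}(c) there are at most $2^rE$ such values. Finally, there are $T^2$ possibilities for $(j_1,j_2)$. Each fibre therefore has $\exp(O(r\sqrt x))$ elements at most, which proves the lemma.
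\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Write $H=e^{rx}$ and $\sqrt D=e^{r\ell}$. Parts (a) and (c) of Lemma~\ref{lem:basic} give $|\cM(H)|\lesssim H^3$. This settles the case in which $x$ is bounded in terms of $\varepsilon$, so we may assume that $x$ is large.

Define $x_0=x$ and $x_{i+1}=2x_i+C_1\sqrt{x_i}\le3x_i$. Let $k$ be maximal with $x_k\le\ell$, so that $\ell<3x_k$. By Lemma~\ref{lem:doubling}, the ratios $a_i=\varphi(x_i)/x_i$ satisfy
\[
1+a_i\le\Big(1+\frac{C_1}{2\sqrt{x_i}}\Big)(1+a_{i+1}).
\]
As $x_i\ge2^ix$, it follows that $1+a_0\le e^{2C_1/\sqrt x}(1+a_k)$. Lemma~\ref{lem:top} gives $a_k\le1+6\varepsilon+O_\varepsilon(1/x)$. Hence $a_0\le1+7\varepsilon$ when $x$ is large in terms of $\varepsilon$. Now replace $\varepsilon$ by $\varepsilon/7$.
\end{proof}

\subsection{Twisting by an ideal}\label{sec:twist}

\begin{corollary}\label{cor:twist}
Let $\fd$ be a nonzero fractional ideal and let $1\le H\le\sqrt D$. The set $S$ of those $\rho$ in a given cell for which $\num(\rho\fd)\le H$ and $\den(\rho\fd)\le H$ satisfies $|S|\lesssim H^{1+\varepsilon}$.
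\end{corollary}
\begin{proof}
For an integral ideal $\fa$, let $K(\fa)$ be the number of $\kappa\in\fa^{-1}$ with $\frac12<\kappa_v<2$ for all $v$. Let $S_+(\fa)$ and $S_-(\fa)$ be the numbers of $\rho\in S$ such that $\rho\fd$ has numerator $\fa$ and denominator $\fa$, respectively.

Let $\rho\in S$, with $\rho\fd=\fn\fc^{-1}$ in lowest terms. The quotients $\rho'/\rho$, where $\rho'\in S$ gives the same denominator, show that $S_-(\fc)\le K(\fn)$. Likewise $S_+(\fn)\le K(\fc)$. According to which of $S_+(\fn)$ and $S_-(\fc)$ is smaller, we have $S_+(\fn)\le K(\fn)$ or $S_-(\fc)\le K(\fc)$. Each alternative holds for at most $\sum_{\N\fa\le H}K(\fa)$ elements $\rho$.

Since $\kappa\in\fa^{-1}$ means that the denominator of $\kappa$ divides $\fa$, we obtain
\[
|S|\le2\sum_{\N\fa\le H}K(\fa)\lesssim\sum_{\kappa\in\cM(H)}\Big(\frac H{\den\kappa}\Big)^{1+\varepsilon}\lesssim H^{1+\varepsilon}.
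\]
In the last step we split $\den\kappa$ into dyadic ranges and apply Proposition~\ref{prop:height} with $\varepsilon/2$.
\end{proof}

\section{The largest minimum in a genus}\label{sec:minimum}

This section is devoted to Theorem~\ref{thm:main}. We recall Siegel's formula in \S\ref{sec:siegel} and treat ranks $n\ge5$ in \S\ref{sec:five}. Ranks $3$ and $4$ occupy \S\S\ref{sec:majorant}--\ref{sec:three}, and the proof is completed in \S\ref{sec:proof}.

Throughout, $g$ is a genus of rank $n\ge3$, $L$ is a lattice in $g$, and $\delta=\delta(g)$. Cells are formed with this $\delta$, and for $\rho\in F$ we abbreviate $x_v=\delta|\rho_v|$.

\subsection{Siegel's formula}\label{sec:siegel}
The dual of $L$ under the trace form is $L^\#=\fD^{-1}L^\vee$. Write $L^\#/L\cong\bigoplus_{i=1}^n\cO/\fd_i$ with $\fd_1\mid\dots\mid\fd_n$. Let $\fs$ be the ideal generated by $b(L,L)$, and put $\fl=\fd_n\fd_1^{-1}$. Then $\fd_1=\fD\fs$ and $\prod_i\N\fd_i=\delta^{nr}$. In particular,
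\begin{equation}\label{eq:product}
\prod_vx_v=\prod_{i=1}^n\N(\rho\fd_i)^{1/n}\qquad(\rho\ne0).
\end{equation}

We normalize Haar measures so that $L_\fp$ and $\fs_\fp$ have volume $1$, and so that $L\subset V\otimes\RR$ and $\fs\subset\RR^r$ have covolume $1$. Let $\sigma_\fp$ and $\sigma_\infty$ be the densities of the images under $Q$ of the measures on $L_\fp$ and $V\otimes\RR$. Thus $\sigma_\fp$ is supported on $\fs_\fp$, and $\sigma_\infty(\alpha)$ is a constant multiple of $\prod_v\max(\alpha_v,0)^{n/2-1}$.

Let $a(L,\alpha)$ be the number of $x\in L$ with $Q(x)=\alpha$. Let $a(g,\alpha)$ be its average over $g$, with weights proportional to $1/|\Aut(L)|$. Siegel's formula \cite{Siegel,Weil} states that, for totally positive $\alpha\in F$,
\begin{equation}\label{eq:siegel}
a(g,\alpha)=\sigma_\infty(\alpha)\prod_\fp\sigma_\fp(\alpha).
\end{equation}
Products over primes are ordered by norm; this matters only for $n=3$.

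Let $\cN(X)$ be the sum of $a(g,\alpha)$ over the totally positive $\alpha$ with $\Tr\alpha\le rX$. Nonzero vectors come in pairs $\pm x$, so
\begin{equation}\label{eq:criterion}
\cN(X)<2\quad\Longrightarrow\quad\mu(g)>X.
\end{equation}

Let $\psi$ be the standard character of $\mathbb A_F/F$, with real components $y\mapsto e^{-2\pi iy}$. The Fourier transform of $\sigma_\fp$ is the Gauss sum
\[
G_\fp(\rho)=\int_{L_\fp}\psi_\fp(\rho Q(x)/2)\,dx.
\]
Expand $|G_\fp(\rho)|^2$ as a double integral over $x$ and $x+h$. The integral over $x$ vanishes unless $\rho h\in L^\#_\fp$. Taking the measure of the set of such $h$, we find
\begin{equation}\label{eq:gauss}
|G_\fp(\rho)|\le\prod_{i=1}^nq^{-\frac12\max(0,\,-\ord_\fp(\rho\fd_i))}.
\end{equation}
Since $n\ge3$, the function $G_\fp$ is integrable on $F_\fp$, so $\sigma_\fp$ is continuous.

For a continuous function $\Psi$ on a product of some of the groups $\fs_\fp$, we put $\widehat\Psi(\rho)=\int\Psi(\alpha)\prod_\fp\psi_\fp(\rho\alpha_\fp/2)\,d\alpha$, where the product is over the same primes.

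\begin{lemma}\label{lem:poisson}
If $\Psi\ge0$ is continuous on $\prod_\fp\fs_\fp$ and $t>0$, then
\[
\sum_{\alpha\in\fs}\sigma_\infty(\alpha)\Psi(\alpha)e^{-\pi t\Tr\alpha/\delta}\le\sum_{\rho\in F}|\widehat\Psi(\rho)|\prod_v(t^2+x_v^2)^{-n/4}.
\]
\end{lemma}
\begin{proof}
Extend $\Psi$ by zero. The summand on the left becomes a continuous function on $\mathbb A_F$, with compact support in the finite adeles and exponential decay on $\RR^r$. Its periodization is therefore continuous on $\mathbb A_F/F$, which has volume $1$. The Fourier coefficients of the periodization are the numbers
\[
\widehat\Psi(\rho)\int_{V\otimes\RR}\exp\Big(-\pi\sum_v(t/\delta+i\rho_v)Q(x)_v\Big)dx=\widehat\Psi(\rho)\prod_v(t+i\delta\rho_v)^{-n/2}
\]
for $\rho\in F$. Here we used that $L$ has Euclidean covolume $\delta^{nr/2}$. A continuous function on a compact abelian group is bounded by the sum of the absolute values of its Fourier coefficients.
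\end{proof}

\subsection{Rank at least five}\label{sec:five}

\begin{proposition}\label{prop:five}
Let $n\ge5$, $t>0$ and $2<w+1<s\le n/2$. Put
\[
\omega(x)=x^w(1+x^2/t^2)^{-s/2},\qquad
\Omega=2\,\zeta(w)\zeta(s-w)\sum_{k\in\ZZ}\ \sup_{2^k\le x\le2^{k+1}}\omega(x).
\]
Then $\cN(X)\le e^{\pi trX/\delta}\,t^{-nr/2}(1+\Omega^r)$ for all $X>0$.
\end{proposition}
\begin{proof}
For $\fp\nmid2\fl$, Fourier inversion and \eqref{eq:gauss} give $|\sigma_\fp-1|\le\sum_{k\ge1}q^{k(1-n/2)}$ on $\fs_\fp$. So $\Psi=\prod_\fp\sigma_\fp$ converges uniformly, and $|\widehat\Psi(\rho)|\le\prod_i\den(\rho\fd_i)^{-1/2}$. Apply \eqref{eq:siegel} and Lemma~\ref{lem:poisson}. The term $\rho=0$ is $t^{-nr/2}$. A term with $\rho\ne0$ is at most $t^{-nr/2}$ times
\[
\prod_i\den(\rho\fd_i)^{-s/n}\prod_v(1+x_v^2/t^2)^{-s/2}.
\]
By \eqref{eq:product} and the inequality of arithmetic and geometric means, this product is at most
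\[
\prod_v\omega(x_v)\cdot\frac1n\sum_{i=1}^n\num(\rho\fd_i)^{-w}\den(\rho\fd_i)^{w-s}.
\]
As $\rho$ runs through a cell, the ideals $\rho\fd_i$ are distinct for each fixed $i$. The second factor thus sums to at most $\zeta_F(w)\zeta_F(s-w)\le(\zeta(w)\zeta(s-w))^r$. Summing over the cells gives at most $\Omega^r$.
\end{proof}

Taking $s=5/2$ and $w=5/4$, we have $\Omega=O(t^{5/4})$. Hence
\begin{equation}\label{eq:five}
\cN(\delta/t)\lesssim t^{-5r/4}\qquad(n\ge5,\ t\ge1).
\end{equation}

\begin{proof}[Proof of Addendum~\ref{add:56}]
Take $s=28$, $w=4$ and $t=e$. The function $\omega$ first increases and then decreases, so the sum of the suprema is at most $\max\omega+\sum_k\omega(2^k)$. We have
\[
\max\omega=\tfrac{e^4}{49}\big(\tfrac67\big)^{12}<0.176.
\]
The values of $\omega$ at $\frac14,\frac12,1,2$ are less than $0.0035$, $0.0393$, $0.1692$, $0.0375$, respectively. The other powers of $2$ contribute less than $0.0004$ in total. Hence $\Omega<2\cdot1.083\cdot0.426<1$. For $X=n\delta/(2\pi e)$, Proposition~\ref{prop:five} gives $\cN(X)\le1+\Omega^r<2$, and \eqref{eq:criterion} applies.
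\end{proof}

\subsection{A short majorant for the singular series}\label{sec:majorant}
Let $n\in\{3,4\}$. We call $\fp$ \emph{bad} if $\fp\mid2\fl$, and \emph{good} otherwise. At a good prime, $L_\fp$ is a unimodular lattice rescaled by a generator of $\fs_\fp$.

For $\rho\ne0$, let $Z(\rho)$ and $Y(\rho)$ be the norms of the good parts of the numerator and the denominator of $\rho\fd_1$, respectively. Put $Y(0)=1$ and
\[
A=D\,\N\fl,\qquad Y_0=\max(e^{4r},A^{1/100}),\qquad\eta=\frac{4r}{\log Y_0}.
\]
Note that $0<\eta\le1$ and $A^\eta\le e^{400r}$.

\begin{proposition}\label{prop:majorant}
There is a locally constant function $f\ge0$ on $\prod_{\fp\text{ good}}\fs_\fp$ with the following properties.
\begin{enumerate}[(a)]
\item If $\alpha\in\fs$ is totally positive and $\Tr\alpha\le r\delta$, then $\prod_{\fp\text{ good}}\sigma_\fp(\alpha)\lesssim f(\alpha)$.
\item For all $\rho\in F$ we have $|\widehat f(\rho)|\lesssim Y(\rho)^{-1.49}$. If $Y(\rho)>Y_0$, then $\widehat f(\rho)=0$.
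\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: local factors.} For a good prime $\fp$, define $\lambda_\fp$ on $\fs_\fp$ as follows. On $\fp\fs_\fp$ it equals $1$. Elsewhere it equals $0$ if $n=4$. If $n=3$, it equals $1$ or $-1$ there according as $-\alpha\det V$ is or is not a square in $F_\fp$.

The function $\lambda_\fp$ factors through $\fs_\fp/\fp\fs_\fp$. Its mean is $1/q$. By the evaluation of quadratic Gauss sums, its other Fourier coefficients have absolute value at most $2q^{-1/2}$. Moreover,
\begin{equation}\label{eq:local}
\sigma_\fp(\alpha)\le(1+q^{-2})(1+\lambda_\fp(\alpha)/q)\qquad(0\ne\alpha\in\fs_\fp).
\end{equation}
To see this, rescale so that $L_\fp$ is unimodular. If $\alpha$ is a unit, counting solutions modulo $\fp$ gives $\sigma_\fp(\alpha)=1+\lambda_\fp(\alpha)/q$ for $n=3$, and $\sigma_\fp(\alpha)=1\pm q^{-2}$ for $n=4$. Otherwise
\[
\sigma_\fp(\alpha)=q^{1-n}I+q^{2-n}\sigma_\fp(\alpha/\varpi^2),
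\]
where $\varpi$ is a uniformizer and $I$ is the number of nonzero isotropic vectors modulo $\fp$. We have $I=q^2-1$ for $n=3$, and $I\le q^3+q^2-q-1$ for $n=4$. Induction on $\ord_\fp\alpha$ gives $\sigma_\fp(\alpha)\le1+1/q$, which proves \eqref{eq:local}.

\emph{Step 2: passage to an absolutely convergent product.} Let $\alpha$ be as in (a). Then $\N\alpha\le\delta^r\le\N\fd_n=A\,\N\fs$. For real $s\ge1$ put
\[
P(s)=\prod_{\fp\text{ good}}(1+\lambda_\fp(\alpha)q^{-s}).
\]
We claim that $P(1)\lesssim P(1+\eta)$.

Let $\Sigma$ be the set of primes dividing $2\fl\alpha\fs^{-1}$, so that $\prod_{\fp\in\Sigma}q\le2^rA^2$. If $n=3$, let $\chi$ be the character of the totally imaginary quadratic extension $F(\sqrt{-\alpha\det V})/F$. If $n=4$, put $\chi(\fp)=0$ for all $\fp$ and $L(s,\chi)=1$. Outside $\Sigma$ we have $\lambda_\fp(\alpha)=\chi(\fp)$. The Euler product of $L(s,\chi)$ remains valid at $s=1$, so
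\[
\frac{P(s)}{L(s,\chi)}=\prod_{\fp\notin\Sigma}(1-\chi(\fp)^2q^{-2s})\prod_{\fp\in\Sigma}(1-\chi(\fp)q^{-s})\prod_{\substack{\fp\in\Sigma\\ \fp\text{ good}}}(1+q^{-s}).
\]
The first product lies between $\zeta(2)^{-r}$ and $1$. Each remaining factor has logarithmic derivative at most $\log q$ in absolute value. Between $s=1$ and $s=1+\eta$, the last two products together thus change by a factor of at most $(2^rA^2)^{2\eta}\lesssim1$.

It remains to compare the $L$-values when $n=3$. The conductor $\ff$ of $\chi$ divides $4\prod_{\fp\in\Sigma}\fp$, so $\N\ff\le8^rA^2$. The function
\[
\Lambda(s)=(D\,\N\ff)^{s/2}\Big(\pi^{-(s+1)/2}\,\Gamma\big(\tfrac{s+1}2\big)\Big)^rL(s,\chi)
\]
is entire of order $1$, satisfies $\Lambda(s)=\Lambda(1-s)$, and has all its zeros $z$ in $\operatorname{Re}z\le1$. As in Stark's work \cite{Stark}, the Hadamard product gives
\[
\frac{\Lambda'(s)}{\Lambda(s)}=\sum_z\operatorname{Re}\frac1{s-z}\ge0\qquad(s>1).
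\]
Hence $L(1,\chi)\lesssim(D\,\N\ff)^{\eta/2}L(1+\eta,\chi)\lesssim L(1+\eta,\chi)$, and the claim follows.

\emph{Step 3: truncation.} In the rest of the proof, $\fp$ runs over good primes and $\fa$ over squarefree products of good primes. Put $u_\fp=q^{-1-\eta}$ and $U=\prod_\fp(1+u_\fp)$, and define
\[
w_\fa=\prod_{\fp\mid\fa}u_\fp(1+\lambda_\fp)\ge0,\qquad f=\frac1U\sum_{\N\fa\le Y_0}w_\fa.
\]
For $|\lambda|\le1$ and $u\ge0$ we have $(1+\lambda u)(1+u)\le(1+(1+\lambda)u)(1+u^2)$. Therefore
\[
P(1+\eta)\lesssim\frac1U\sum_\fa w_\fa(\alpha).
\]
Choose $\fa$ at random with probability proportional to $w_\fa(\alpha)$. A prime $\fp$ divides $\fa$ with probability at most $2u_\fp$. So the expectation of $\log\N\fa$ is at most
\[
2\sum_\fp\frac{\log q}{q^{1+\eta}}\le-2r\,\frac{\zeta'(1+\eta)}{\zeta(1+\eta)}\le\frac{2r}\eta=\frac12\log Y_0.
\]
By Markov's inequality, the ideals with $\N\fa\le Y_0$ carry at least half of the total weight. Hence $P(1+\eta)\lesssim f(\alpha)$. Together with \eqref{eq:local} and Step~2, this proves (a).

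For (b), let $\fc$ be the good part of the denominator of $\rho\fd_1$. The character $\alpha\mapsto\psi_\fp(\rho\alpha/2)$ is trivial on $\fp^k\fs_\fp$ exactly when $\ord_\fp(\rho\fd_1)\ge-k$. So $\widehat w_\fa(\rho)=0$ unless $\fc\mid\fa$, which gives the vanishing statement. The bounds on the Fourier coefficients of $\lambda_\fp$ give
\[
|\widehat f(\rho)|\le\prod_{\fp\mid\fc}2q^{-3/2}\cdot\prod_\fp\frac{1+u_\fp(1+1/q)}{1+u_\fp}\lesssim\tau(\fc)(\N\fc)^{-3/2}
\]
for squarefree $\fc$, while $\widehat f(\rho)=0$ for all other $\fc$. Now apply Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Ranks three and four}\label{sec:three}

\begin{proposition}\label{prop:three}
If $n\in\{3,4\}$ and $t\ge1$, then $\cN(\delta/t)\lesssim t^{-5r/12}$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:poisson} to $\Psi=f\prod_{\fp\text{ bad}}\sigma_\fp$. By \eqref{eq:siegel} and Proposition~\ref{prop:majorant}(a), its left-hand side bounds $\cN(\delta/t)$ up to a factor $C^r$.

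For $\rho\ne0$ put
\[
k_\fp=\frac1n\sum_i\ord_\fp(\rho\fd_i),\qquad h_\fp=\frac1n\sum_i|\ord_\fp(\rho\fd_i)|,
\]
and let $B'=\prod_{\fp\text{ bad}}q^{k_\fp}$ and $B=\prod_{\fp\text{ bad}}q^{h_\fp}$. Then $B^{-1}\le B'\le B$, and \eqref{eq:product} becomes
\begin{equation}\label{eq:product2}
\prod_vx_v=B'\,\frac{Z(\rho)}{Y(\rho)}.
\end{equation}
By \eqref{eq:gauss}, the product of the $|G_\fp(\rho)|$ over the bad primes is at most $(B'/B)^{n/4}\le(B'/B)^{3/4}$. Proposition~\ref{prop:majorant}(b) therefore yields
\begin{equation}\label{eq:dual}
\cN(\delta/t)\lesssim t^{-3r/2}+\sum_{\substack{\rho\ne0\\ Y(\rho)\le Y_0}}Y(\rho)^{-1.49}\Big(\frac{B'}B\Big)^{3/4}\prod_v(t^2+x_v^2)^{-3/4}.
\end{equation}
We divide the $\rho$ in this sum into \emph{blocks}, by fixing the cell of $\rho$ and its valuations at all bad primes. On a block, $B$ and $B'$ are constant.

\emph{Counting in a block.} We claim that, for every $H\ge1$, the number of $\rho$ in a block with $Y(\rho)\le H$ and $Z(\rho)\le H$ is
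\begin{equation}\label{eq:count}
\lesssim(\N\fl)^{1/50}H^{1.04}.
\end{equation}
Let $\fd$ be the fractional ideal which agrees with $\fd_1$ at the good primes and makes $\rho\fd$ trivial at the bad primes for all $\rho$ in the block. Then $Z(\rho)=\num(\rho\fd)$ and $Y(\rho)=\den(\rho\fd)$. For $H\le\sqrt D$, the claim follows from Corollary~\ref{cor:twist}. For $H>\sqrt D$ we have $Y_0\lesssim H^{1/50}(\N\fl)^{1/100}$. Parts (a) and (d) of Lemma~\ref{lem:basic} show that the number in question is $\lesssim(Y_0H)^{1.01}$, which again gives \eqref{eq:count}.

\emph{Summing over a block.} Fix one element $\rho_*$ of the block and put $W=Z(\rho_*)/Y(\rho_*)$. By \eqref{eq:product2}, every ratio $Z(\rho)/Y(\rho)$ on the block lies between $2^{-r}W$ and $2^rW$.

Let $y\ge1$ be a power of $2$. The elements with $y\le Y(\rho)<2y$ are counted by \eqref{eq:count} with $H=2^{r+1}y\max(1,W)$. Since $Z(\rho)\ge1$, there are none unless $y\ge2^{-r-1}/W$. Summing over $y$, we find
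\begin{align*}
\sum_{\rho\text{ in the block}}Y(\rho)^{-1.49}
&\lesssim(\N\fl)^{1/50}\max(1,W)^{1.04}\min(1,W)^{0.45}\\
&\le(\N\fl)^{1/50}\,W^{3/4}\max(W,W^{-1})^{1/3}.
\end{align*}
With the $x_v$ evaluated at $\rho_*$, equation \eqref{eq:product2} gives
\[
WB'=\prod_vx_v,\qquad\max(W,W^{-1})\le B\prod_v\max(x_v,x_v^{-1}).
\]
Each $x_v$ varies by at most a factor $2$ on the block. The contribution of the block to \eqref{eq:dual} is therefore
\begin{equation}\label{eq:block}
\lesssim(\N\fl)^{1/50}\,B^{-5/12}\prod_v\frac{\max(x_v^{5/12},x_v^{13/12})}{(t^2+x_v^2)^{3/4}}.
\end{equation}

\emph{Summing over all blocks.} For $t\ge1$ we have
\[
\sum_{k\in\ZZ}\frac{\max(2^{5k/12},2^{13k/12})}{(t^2+4^k)^{3/4}}=O(t^{-5/12}).
\]
So the sum over all cells of the product over $v$ in \eqref{eq:block} is $\lesssim t^{-5r/12}$.

At a bad prime we have $h_\fp\ge|k_\fp|$. The terms $i=1$ and $i=n$ also show that $h_\fp\ge\frac14\ord_\fp\fl$. Thus $\frac5{12}h_\fp\ge\frac1{12}(\ord_\fp\fl+|k_\fp|)$. As $\ord_\fp\rho$ varies, $k_\fp$ runs through a coset of $\ZZ$, on which $\sum q^{-|k_\fp|/12}\le2/(1-2^{-1/12})<2^6$. Hence the sum of $B^{-5/12}$ over all choices of valuations at the bad primes is at most
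\[
\tau(2\fl)^6(\N\fl)^{-1/12}\lesssim(\N\fl)^{-1/50}.
\]
This cancels the first factor in \eqref{eq:block} and completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By Minkowski's theorem, a Euclidean lattice of rank $nr$ and determinant $\delta^{nr}$ has a nonzero vector of square at most $nr\delta$. This is the upper bound.

By \eqref{eq:five} and Proposition~\ref{prop:three}, there is an absolute constant $C$ such that $\cN(\delta/t)\le(Ct^{-5/12})^r$ for all $n\ge3$ and $t\ge1$. Choose $t_0\ge1$ with $Ct_0^{-5/12}\le1$. Then \eqref{eq:criterion} gives $\mu(g)>\delta/t_0$. We use this for $n\le55$ and Addendum~\ref{add:56} for $n\ge56$. The lower bound follows with $c=1/(55t_0)$. \qed

\section{Idoneal genera}\label{sec:idoneal}

We construct $m$-idoneal genera over fields of bounded root discriminant in \S\ref{sec:towers}. The finiteness statements are deduced in \S\ref{sec:finite}.

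\subsection{Bounded root discriminant}\label{sec:towers}
Let $g$ be the genus of $(\mathbf E_8\oplus[1])\otimes\cO$, and assume that $\rd(F)\le R$. In this subsection the constants in $\lesssim$ may depend on $R$. The next lemma is Hecke's classical estimate for the coefficients of a cusp form, made uniform in the degree.

\begin{lemma}\label{lem:hecke}
If $L\in g$ and $m>R^2$ is an integer, then $|a(L,m)-a(g,m)|\lesssim m^{9r/4}$.
\end{lemma}
\begin{proof}
For $u\in\RR^r$ put
\[
\theta_L(u)=\sum_{x\in L}\exp\Big(-\pi\sum_v(m^{-1}+iu_v)Q(x)_v\Big).
\]
This function is periodic modulo $2\fD^{-1}$, and $e^{-\pi r}a(L,m)$ is one of its Fourier coefficients. It suffices to show that, for each $u$, the value $\theta_L(u)$ differs by $\lesssim m^{9r/4}$ from a number independent of $L\in g$.

By Minkowski's theorem there are $\beta,\gamma\in\cO$, not both zero, with
\[
|\gamma_v|\le R\sqrt m,\qquad|\gamma_vu_v-\beta_v|\le R/\sqrt m\qquad\text{for all }v.
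\]
As $m>R^2$, we have $\gamma\ne0$. Let $\fc$ be the denominator of $\rho=\beta/\gamma$. Put $w_v=m^{-1}+i(u_v-\rho_v)$, and define $\kappa>0$ by
\[
\kappa^r=(\N\fc)^2\prod_vm|w_v|^2.
\]
Since $\N\fc\le|\N\gamma|$, we have $\kappa\le2R^2$.

The function $x\mapsto e^{-\pi i\Tr(\rho Q(x))}$ on $L$ is periodic modulo $2\fc L$. Expand it in the characters $e^{2\pi i\Tr b(x,y)}$, where $y$ runs over $M=(2\fc\fD)^{-1}L$ modulo $L^\#=\fD^{-1}L$, and call the coefficients $G(y)$. The argument leading to \eqref{eq:gauss} gives
\[
|G(y)|\le\den(\rho\fD)^{-9/2}\le(D/\N\fc)^{9/2}.
\]
By Poisson summation,
\[
\theta_L(u)=D^{-9/2}\prod_vw_v^{-9/2}\sum_{y\in M}G(y)\exp\Big(-\pi\sum_v\frac{Q(y)_v}{w_v}\Big).
\]
The term $y=0$ depends only on the completions of $L$, so it is the same for all $L\in g$. The other terms contribute at most
\begin{equation}\label{eq:tail}
(m/\kappa)^{9r/4}\sum_{0\ne y\in M}e^{-\pi\|y\|^2},\qquad\text{where}\quad\|y\|^2=\sum_v\frac{Q(y)_v}{m|w_v|^2}.
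\end{equation}

For $0\ne y\in M$ we have $\N Q(y)\ge(2^rD\,\N\fc)^{-2}$. The inequality of the means gives
\[
\|y\|^2\ge\frac r{4R^2\kappa}\ge\frac r{8R^4}.
\]
Comparing volumes of balls, we see that at most $(1+6R^2j)^{9r}$ points of $M$ have $\|y\|\le j\sqrt r$. Hence $\sum_{y\in M}e^{-\pi\|y\|^2/2}\lesssim1$, and \eqref{eq:tail} is
\[
\lesssim m^{9r/4}\big(\kappa^{-9/4}e^{-\pi/(8R^2\kappa)}\big)^r\lesssim m^{9r/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:towers}]
We bound \eqref{eq:siegel} from below. Here $\fs=\cO$ and
\[
\sigma_\infty(m)=D^{-4}\big(\pi^{9/2}m^{7/2}/\Gamma(9/2)\big)^r.
\]
On $\mathbf E_8\otimes\cO_\fp$ the form $Q/2$ is a sum of four hyperbolic planes. Counting nonzero solutions modulo $\fp$ shows that its density is at least $1-q^{-4}$ on $\cO_\fp$. So the density of $Q$ on this lattice is at least $(1-q^{-4})[\cO_\fp:2\cO_\fp]$ on $2\cO_\fp$.

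The last coordinate $x$ satisfies $m-x^2\in2\cO_\fp$ whenever $x\in m+2\cO_\fp$. Integrating over these $x$ gives $\sigma_\fp(m)\ge1-q^{-4}$. It follows that $m^{7r/2}\lesssim a(g,m)$. Since $7/2>9/4$, Lemma~\ref{lem:hecke} shows that $a(L,m)>0$ for all $L\in g$ once $m$ is large in terms of $R$.
\end{proof}

\subsection{Finiteness}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Clearly (ii) implies (i). If (iii) fails for some $R\ge1$, then Theorem~\ref{thm:towers} gives infinitely many $m$-idoneal genera for each $m\ge m_0(R)$. So (i) implies (iii).

Assume (iii), and let $g$ be weakly $m$-idoneal of rank $n\ge3$ over $F\in\mathcal F$. For $L\in g$, Theorem~\ref{thm:main} gives
\[
n\cdot\rd(F)\cdot[L^\vee:L]^{1/(nr)}\le m/c.
\]
All three factors are at least $1$. This leaves finitely many possibilities for $n$ and $F$, and then for $[L^\vee:L]$. Over a given field there are only finitely many isometry classes of lattices with given rank and given index $[L^\vee:L]$; see \cite[103:4 and 103:5]{OMeara}. Hence (ii) holds.
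\end{proof}

\begin{remark}
Only finitely many totally real fields have root discriminant below $60$ \cite{Odlyzko}. Since $\frac72\cdot2\pi e<60$, the same argument with Addendum~\ref{add:56} gives a statement with no hypothesis on the fields. For each $m$, all totally real fields together carry only finitely many weakly $m$-idoneal genera of rank at least $\max(56,2m/7)$.
\end{remark}

Finally, we include the two lowest ranks when the field is fixed. For this we use a theorem of Pfeuffer \cite{Pf1,Pf2}: over a fixed totally real field, there are only finitely many genera of rank $2$ for which the class number and the norm of the ideal $\fs$ lie below given bounds.

\begin{corollary}\label{cor:fixed}
For every totally real field $F$ and every $m$, there are only finitely many weakly $m$-idoneal genera over $F$.
\end{corollary}
\begin{proof}
Ranks $n\ge3$ are covered by Theorem~\ref{thm:finite}. Every lattice $L$ in a weakly $m$-idoneal genus contains a vector $x$ such that $\alpha=Q(x)$ belongs to the finite set of totally positive integers of trace at most $rm$. In rank $1$ we have $\cO x\subseteq L\subseteq\alpha^{-1}\cO x$, which leaves finitely many classes.

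In rank $2$, fix the genus and realize it on one space $V$. By Witt's theorem we may use the same vector $x$ for all classes with the same $\alpha$. The lattice $K=L\cap x^\perp$ satisfies
\[
\alpha L\subseteq\cO x\oplus K\subseteq L.
\]
So the determinant ideal of $K$ is $\alpha^{-1}\fa^2$ times that of $L$, for some divisor $\fa$ of $\alpha^2$. This ideal determines $K$ on the line $x^\perp$, and each $K$ leaves boundedly many possibilities for $L$. The class number of the genus is thus bounded in terms of $F$ and $m$. So is $\N\fs$, because $\alpha\in\fs$. Pfeuffer's theorem now applies.
\end{proof}

\end{document}
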